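\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill$\Box$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1. }}
\newcommand{\rmk}[1]{\medskip\noindent{\it Remark #1: }}

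\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}

\begin{document}

\title{Optimal estimation of integrated volatility from highs and lows
when the jumps have infinite variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
Consider an It\^o semimartingale on $[0,1]$ whose jumps have activity at most
$r\in(1,2)$. It is known that no estimator of the integrated volatility based
on $n$ regularly spaced observations has a uniform rate better than
$(n\log n)^{(2-r)/2}$. We show that this barrier is passed by a power of $n$
when the highest and lowest values over each sampling interval are also
recorded. The minimax rate is then exactly $n^{3(2-r)/(10-4r)}$. This holds for
L\'evy processes, and also under stochastic volatility with leverage. No
symmetry or stable--like behavior of the jumps is assumed. The same rate is
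optimal for the integral of any non--constant smooth function of the
volatility, and our estimator satisfies a centered stable central limit theorem
at this rate.
}

\section{Introduction}

Realized power variations, and their truncated and multipower versions, are
mostly used to recover the integrated volatility $\int_0^1c_s\,ds$ of a process
$X$ with jumps, or other integrals $\int_0^1f(c_s)\,ds$, from the observations
$X_{i/n}$; see \cite{Ma,BS}. Their behavior was described by Jacod, in
\cite{J1} for L\'evy processes and in \cite{J2} for It\^o semimartingales. It
depends on the numbers $r$ for which the L\'evy measure integrates
$|x|^r\wedge1$. If one can take $r<1$, there is a CLT with rate $\sqrt n$. For
jumps of infinite variation, \cite{J1} gives only a bound on the error and
leaves the exact rate open. This second case is the one indicated by the
empirical study \cite{AJ}.

Jacod and Reiss \cite{JR} proved that the difficulty is not specific to power
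variations. When $1<r<2$, no function of the $X_{i/n}$ has a uniform rate better
than
\begin{equation}\label{JR}
(n\log n)^{(2-r)/2},
\end{equation}
and for L\'evy processes this rate is attained. Liu \cite{Liu} has recently
shown that it is attained under some time regularity of the characteristics,
but not over all It\^o semimartingales with bounded characteristics. The faster
estimators of \cite{JT,BFH} require the small jumps to be close to those of a
stable process.

Intraday prices, however, usually come as \emph{bars}, or candlesticks: for each
interval $[(i-1)/n,i/n]$ one has the first, last, highest and lowest values.
These have been used for estimating volatility since \cite{Pa,GK}; see
\cite{CP,LWZ,BLL,LNNY} for semimartingale models. As far as we know, the gains
obtained so far concern the variance of the estimators and their robustness,
and not the rate.

In this paper we show that highs and lows change the rate, and we find the new
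rate exactly. It is
\begin{equation}\label{alpha}
n^{\al},\qquad \al=\frac{2-r}2\cdot\frac3{5-2r}.
\end{equation}
The factor $3/(5-2r)$ increases from $1$ to $3$ as $r$ goes from $1$ to $2$.
For $r=3/2$ the exponent $1/4$ in (\ref{JR}) becomes $3/8$, and for $r=7/4$ the
exponent $1/8$ becomes $1/4$. The lower bound holds already for L\'evy
processes. The upper bound holds under stochastic volatility, and it comes with
a CLT which provides confidence intervals.

Here is a heuristic explanation. Rescale time by $n$ and space by $\sqrt n$, and
put $\ep=n^{r/2-1}$. The jumps smaller than $h$ then have a total variance of
order at most $\ep h^{2-r}$. When $h$ is small, an increment can hardly separate
this variance from the Brownian one. Consider now the event that the path never
goes more than $h$ below its starting point. It is sensitive to the behavior of
the path at scale $h$, and its probability is of order $h$. So about $nh$ bars
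are informative at this scale. Equating $\ep h^{2-r}$ with $(nh)^{-1/2}$ gives
(\ref{alpha}).

To make use of this, one needs a formula for $c$ from which the larger jumps
disappear exactly. Let $Y$ be one of the L\'evy processes considered below, with
Gaussian variance $c$ and densities $p_t$. Let $q^\pm$ be the density of the
measure $\lim_{x\to0}x^{-1}\PP(x\pm Y_1\in\cdot\,,\ \inf_{t\le1}(x\pm Y_t)>0)$.
Then
\begin{equation}\label{ID}
c\int_0^\infty q^+(z)q^-(z)\,dz=p_2(0).
\end{equation}
This identity is essentially known. It combines a formula for entrance laws due
to Chaumont and Ma{\l}ecki \cite[Section 4]{CM}, see also \cite{UB}, with the
relation between $c$ and the drifts of the ladder processes, see \cite{Vi}. We
include a short proof. The main work is elsewhere. We bound the error in the
limit defining $q^\pm$, uniformly in the L\'evy measure. We show that the
coefficients of $X$ may be frozen on the rare events just described. For the
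lower bound we obtain a sharp estimate on the joint law of the high, the low and
the increment. Two classical devices are used along the way: the local
approximation of $X$ by L\'evy processes, as in \cite{JP}, and the linearization
of a functional around a pilot estimator, as in \cite{BR}.

Section 2 contains the assumptions, the estimator and the results. Section 3
collects the estimates on killed processes. The upper bound and the CLT are
proved in Section 4, and the lower bound in Section 5.

\section{The estimators $\widehat I_n(f)$}

\subsection{General setting and notation.}

We fix $r\in(1,2)$ and $A>1$. The filtered space $(\Omega,\f,(\f_t),\PP)$
carries a Brownian motion $W$, and a Poisson random measure $\mu$ on
$\R_+\times E$ with compensator $\nu(dt,dz)=dt\,\Lambda(dz)$, where $E$ is a
Polish space. We consider
\begin{equation}\label{X}
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\si_s\,dW_s
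+\int_0^t\!\!\int_E\de(s,z)(\mu-\nu)(ds,dz)+X'_t,
\end{equation}
where $b,\si,\de$ are predictable, and $X'$ is adapted, c\`adl\`ag and piecewise
constant. We write $c_t=\si_t^2$.

Let $J:E\to(0,1]$ be a Borel function with $\bar J:=\int J^rd\Lambda\le A$. Let
$\Theta$ be the set of pairs $\vt=(\si,\de)$, where $\si>0$ satisfies
$1/A\le\si^2\le A$ and $\de$ is a Borel function on $E$ with $|\de|\le J$. We put
\[
d(\vt,\tilde\vt)^2=(\si-\tilde\si)^2+\int J^{r-2}(\de-\tilde\de)^2\,d\Lambda .
\]
The class $\cS(r,A)$ consists of all processes (\ref{X}), on any space, such
that for some $J$:
\begin{itemize}
\item[(i)] $\vt_t:=(\si_t,\de(t,\cdot))\in\Theta$, and
$\E(d(\vt_t,\vt_s)^2\mid\f_s)\le A(t-s)$ for $0\le s\le t\le1$;
\item[(ii)] $|b_t|\le A$, and the mean number of jumps of $X'$ on $[0,1]$ is at
most $A$.
\end{itemize}
We denote by $\cL(r,A)$ the set of L\'evy processes whose characteristics
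$(b,c,F)$, for the truncation function $x1_{\{|x|\le1\}}$, satisfy
\[
|b|\le A,\qquad 1/A\le c\le A,\qquad \int(|x|^r\wedge1)\,F(dx)\le A.
\]
Taking $E=[-1,1]\setminus\{0\}$ and $J(z)=|z|$ shows that
$\cL(r,A)\subset\cS(r,A)$.

A typical example is $dX_t=b_tdt+\si_{t-}dW_t+\si'_{t-}dL_t$, with $b$ bounded.
Here $L$ is any purely discontinuous L\'evy process whose L\'evy measure
integrates $|x|^r\wedge1$, and $\si,\si'$ are bounded It\^o semimartingales with
bounded spot characteristics, $\si$ being bounded away from $0$. Such an $X$ is
in $\cS(r,A)$ for some $A$. The processes $\si,\si'$ may jump, and they may
depend on $W$ and $L$.

The $i$th rescaled path is $Y^i_t=\sqrt n\,(X_{(i-1+t)/n}-X_{(i-1)/n})$,
$t\in[0,1]$. The data are the $n$ bars
\begin{equation}\label{bar}
Z_i=Y^i_1,\qquad L_i^+=-\inf_{t\le1}Y^i_t,\qquad L_i^-=\sup_{t\le1}Y^i_t .
\end{equation}
Given a $C^2$ function $f$ on $(0,\infty)$, we want to estimate
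\[
I(f)=\int_0^1f(c_s)\,ds .
\]
This covers the integrated volatility, and all the integrals $\int_0^1\si_s^pds$
which occur as limits of power variations.

\subsection{Construction of the estimators.}

We use the following sequences, omitting the index $n$:
\begin{equation}\label{tune}
\begin{array}{lll}
\ep=n^{r/2-1},\quad & h=n^{-(r-1)/(5-2r)},\quad & N=nh=n^{2\al},\\[2mm]
U=N^{1/15}\wedge h^{-1/6},\quad & h'=hU^3, & k=\lceil\sqrt{n/h'}\,\rceil .
\end{array}
\end{equation}
Fix an integer $\kappa>\frac{3(2-r)}{2(r-1)}$ and a bounded Borel function $K$,
null outside $(0,1)$, such that
\[
\int xK(x)\,dx=1,\qquad \int x^jK(x)\,dx=0\quad\text{for }2\le j\le\kappa .
\]
For instance $K$ may be a polynomial on $(0,1)$. We set
$K_\be(x)=\be^{-2}K(x/\be)$ and $\bar K(x)=\int_x^\infty K(y)dy$.

Let $\HH$ be the real Hilbert space of square--integrable functions
$m=(m^0,m^+,m^-)$ from $[0,U]$ into $\mathbb C\times\R\times\R$. With the $i$th
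bar and a bandwidth $\be\in(0,1]$ we associate the element $V_i(\be)$ of $\HH$
whose components are
\begin{equation}\label{V}
V_i^0(\xi)=e^{{\rm i}\xi Z_i},\qquad
V_i^\pm(\xi)=\int_{L_i^\pm}^\infty K_\be(x)\sin\big(\xi(x\pm Z_i)\big)\,dx .
\end{equation}
Thus $V_i^+$ vanishes unless the low is within $\be$ of the opening value, and
likewise for $V_i^-$ and the high. The Fourier form of (\ref{ID}) leads to the
functionals
\[
\Psi_1(m)=\re\int_0^Um^0(\xi)^2d\xi,\quad
\Psi_2(m)=2\int_0^Um^+(\xi)m^-(\xi)d\xi,\quad
\Psi=\frac{\Psi_1}{\Psi_2},\quad \Phi=f\circ\Psi .
\]
We use them on the set
$\cK=\{m:\ \|m\|\le2A,\ \Psi_1(m)\wedge\Psi_2(m)\ge1/(2A^2)\}$. There the
differential of $\Phi$ is
\begin{equation}\label{dPhi}
\Phi'(m)v=\frac{2f'(\Psi(m))}{\Psi_2(m)}\int_0^U
\Big(\re(m^0v^0)-\Psi(m)(m^-v^++m^+v^-)\Big)\,d\xi .
\end{equation}
The pilot estimators are $\widehat m_i=\frac1k\sum_{l=i-k}^{i-1}V_l(h')$ for
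$i>k$, and $\widehat m_i=0$ for $i\le k$. Our estimator is
\begin{equation}\label{est}
\widehat I_n(f)=\frac1n\sum_{i\le n:\ \widehat m_i\in\cK}
\Big(\Phi(\widehat m_i)+\Phi'(\widehat m_i)\big(V_i(h)-\widehat m_i\big)\Big).
\end{equation}

\subsection{Results: the optimal rate.}

\begin{theo}\label{T1} With $\al$ given by (\ref{alpha}), we have
\[
\limsup_n\ n^\al\sup_{X\in\cS(r,A)}\E\big|\widehat I_n(f)-I(f)\big|<\infty .
\]
\end{theo}

\begin{theo}\label{T2} Assume that $f$ is not constant on $[1/A,A]$. There is
$a_0>0$ such that
\[
\liminf_n\ \inf_{T_n}\ \sup_{X\in\cL(r,A)}
\PP\big(|T_n-I(f)|\ge a_0n^{-\al}\big)>0,
\]
where the infimum is over all measurable functions $T_n$ of the $n$ bars.
\end{theo}

Hence $n^\al$ is the minimax rate on $\cL(r,A)$, on $\cS(r,A)$, and on any class
in between. There is no logarithmic factor.

\rmk1 The proof of the bound (\ref{JR}) in \cite{JR} uses only L\'evy processes
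with $c$ close to $1$. So that bound holds on $\cL(r,A)$ when $A$ is large
enough. The improvement is therefore due to the highs and lows, and not to our
assumptions on $X$. \qed

\subsection{Results: the CLT.}

\begin{theo}\label{T3} For each $X\in\cS(r,A)$, the variables
$n^\al(\widehat I_n(f)-I(f))$ converge stably in law to a variable which,
conditionally on $\f$, is centered Gaussian with variance
\[
\Sigma(f)=\frac{64}{9\sqrt{2\pi}}\ \int_0^1\bar K(x)^2dx\
\int_0^1f'(c_s)^2\,c_s^{5/2}\,ds .
\]
\end{theo}

\rmk2 If $f$ is $C^3$, the last integral is $I(f_1)$ for the $C^2$ function
$f_1(c)=f'(c)^2c^{5/2}$, so Theorem \ref{T1} gives a consistent estimator
$\widehat\Sigma_n$ of $\Sigma(f)$. If also $f'$ does not vanish, then
$n^\al(\widehat I_n(f)-I(f))/|\widehat\Sigma_n|^{1/2}$ is asymptotically standard
normal. In particular we obtain confidence intervals for the integrated
volatility without estimating any feature of the jumps. \qed

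\rmk3 The estimator requires an upper bound $r$ for the activity of the jumps.
The extremes in (\ref{bar}) are those of the whole path, and we consider neither
microstructure noise nor extremes taken over finitely many ticks. Theorem
\ref{T3} concerns a fixed $X$, and we do not claim that the variance $\Sigma(f)$
is optimal. \qed

\section{Some technical tools}

From now on $n$ is large enough. The letter $C$ stands for positive constants
depending only on $r,A,K,f$, and $C_t$ may also depend on $t$. The symbols $o$
and $O$ are uniform over $\Theta$ and over $\cS(r,A)$. We will use the relations
\begin{equation}\label{rel}
\ep h^{2-r}=N^{-1/2},\qquad h^\kappa=o(N^{-1/2}),\qquad h'\le\sqrt h,\qquad
\ep^2U^{-3}=o(N^{-1/2}).
\end{equation}
Only the last one needs a comment. Since $\ep\le N^{-1/6}$, we have
$\ep^2N^{-1/5}\le N^{-8/15}$. Moreover
$\ep^2\sqrt{hN}=n^{-(4r^2-14r+13)/(10-4r)}$, and $4r^2-14r+13>0$.

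\subsection{Estimates for the killed semigroup.}

Let $\vt=(\si,\de)\in\Theta$ and $c=\si^2$. Let $Y=Y^\vt$ be the centered L\'evy
process with Gaussian variance $c$, whose L\'evy measure $F_n$ is the image of
$\Lambda/n$ by $\sqrt n\,\de$, restricted to $\R\setminus\{0\}$. Then
\begin{equation}\label{Fn}
\int|y|^rF_n(dy)\le\ep\bar J .
\end{equation}
We write $\E e^{{\rm i}\xi Y_t}=e^{-t\psi(\xi)}$, and $p_t$ for the continuous
density of $Y_t$. A tilde refers to a second parameter $\tilde\vt$, and
$d=d(\vt,\tilde\vt)$.

Functions on $(0,\infty)$ are extended by $0$ to $\R$, and
$\langle g,g_1\rangle=\int_0^\infty gg_1\,dx$. Put
\[
P_t^\pm g(x)=\E\Big(g(x\pm Y_t);\ \inf_{s\le t}(x\pm Y_s)>0\Big).
\]
By Hunt's switching identity \cite[Theorem II.5]{Be} we have
$\langle P_t^+g,g_1\rangle=\langle g,P_t^-g_1\rangle$. So $P_t^\pm$ is a
contraction on $\LL^1$ and on $\LL^\infty$. Because of the Gaussian part, we also
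have $\|P_t^\pm g\|_\infty\le Ct^{-1/2}\|g\|_1$. We state the estimates for
$P_t=P_t^+$; changing $\de$ into $-\de$ gives them for $P_t^-$.

Let $\phi_t$ be the density of $\mathcal N(0,t)$. When $\de=0$, the function
$P_tg$ is the convolution of $\phi_{ct}$ with the odd extension of $g$,
restricted to $(0,\infty)$. We call it $G_tg$. We also set
\[
\om(x)=1+|x|^{1-r},\qquad \|g\|_\om=\sup_{x>0}|g(x)|/\om(x),
\]
and, for $x>0$,
\[
\cJ u(x)=\int\big(u(x+y)-u(x)-yu'(x)\big)F_n(dy).
\]
The $j$th derivatives in $x$ of $\phi_{ct}$ and of $\partial_c\phi_{ct}$ are
bounded by a multiple of $t^{-j/2}\phi_{2At}$. Since $r<2$, we have
$\phi_{2At}*\om(x)\le C\om(x\vee\sqrt t)$ for $x\ge0$. Hence, for $t\le1$ and
$j\le\kappa+1$,
\begin{equation}\label{heat}
|(G_tg)^{(j)}(x)|\le Ct^{-j/2}\om(x\vee\sqrt t)\,\|g\|_\om,\qquad
\|(G_tg)^{(j)}\|_1\le Ct^{-j/2}\|g\|_1,
\end{equation}
the derivatives being taken on $(0,\infty)$. The same bounds hold for
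$G_t-\tilde G_t$, with an extra factor $d$. Conditioning on the jumps, we also
get $P_t\om\le Ct^{(1-r)/2}$ for $t\le1$.

\begin{lem}\label{L1} There are linear operators $\Pi_s$, $0<s\le1$, such that
for $t\le1$ and $\|g\|_\om<\infty$,
\begin{equation}\label{duh}
P_tg=G_tg+\int_0^tG_{t-s}\Pi_sg\,ds .
\end{equation}
If $\|\cdot\|_*$ is either $\|\cdot\|_\om$ or $\|\cdot\|_1$, then
\[
\|\Pi_sg\|_*\le C\ep\bar J\,s^{-r/2}\|g\|_*,\qquad
\|\Pi_sg-\tilde\Pi_sg\|_*\le Cd\,s^{-r/2}\|g\|_* .
\]
\end{lem}

\pf 1) Let $u=G_tg$, and $\nabla_yu'(x)=u'(x+y)-u'(x)$ for $x>0$. We first show
\begin{equation}\label{nabla}
\|\nabla_yu'\|_*\le Ct^{-r/2}|y|^{r-1}\|g\|_* .
\end{equation}
Note that $t^{-1/2}\wedge(|y|/t)\le t^{-r/2}|y|^{r-1}$. Suppose $\|g\|_\om=1$. If
$|y|<x/2$, then (\ref{heat}) gives
$|\nabla_yu'(x)|\le C\om(x)(t^{-1/2}\wedge(|y|/t))$. If $|y|\ge x/2$, then
\[
|\nabla_yu'(x)|\le2\|u'\|_\infty\le Ct^{-r/2}\le Ct^{-r/2}|y|^{r-1}\om(x).
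\]
Suppose next $\|g\|_1=1$. The total variation of $u'$ on $\R$, including its jump
at $0$, is at most $2\|u''\|_1\le C/t$. Therefore
$\|\nabla_yu'\|_1\le C(t^{-1/2}\wedge(|y|/t))$, and (\ref{nabla}) is proved. It
also holds for $G_t-\tilde G_t$, with an extra factor $d$.

Now $\cJ u=\frac1n\int\Lambda(dz)\int_0^{\sqrt n\,\de(z)}\nabla_yu'\,dy$, and
$\int J^{r-1}|\de-\tilde\de|d\Lambda\le Cd$ by the Cauchy--Schwarz inequality.
So the operators $B_t=\cJ G_t$ satisfy
\begin{equation}\label{B}
\|B_tg\|_*\le C\ep\bar J\,t^{-r/2}\|g\|_*,\qquad
\|B_tg-\tilde B_tg\|_*\le Cd\,t^{-r/2}\|g\|_* .
\end{equation}

2) Let $g$ be bounded and continuous, and let $t'<t$. Apply It\^o's formula to
$G_{t-s}g(x+Y_s)$ on $[0,t']$, stopped when $x+Y$ first enters $(-\infty,\eta]$,
where $\eta>0$. This is legitimate because, before that time, the process stays
in a region where the function is smooth. If the process is stopped, the stopped
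value is $O(\eta)$. Let $\eta\to0$ and then $t'\uparrow t$. By (\ref{B}) and the
bound on $P_s\om$, dominated convergence yields
\[
P_tg=G_tg+\int_0^tP_{t-s}B_sg\,ds .
\]
A monotone class argument extends this to all $g$ with $\|g\|_\om<\infty$.

Write this equation as $P=G+P*B$, where $*$ is the convolution in time. With
$\varrho=1-r/2$, the bound (\ref{B}) shows that the operator norm of $B^{*l}_s$
is at most $(C\ep\bar J)^ls^{l\varrho-1}/\Gamma(l\varrho)$. Thus $P*B^{*l}\to0$,
and iteration gives (\ref{duh}) with $\Pi=\sum_{l\ge1}B^{*l}$. The first estimate
follows by summation. So does the second, because $B_s^{*l}-\tilde B_s^{*l}$ is a
sum of $l$ terms, each of norm at most $C^ld\,s^{l\varrho-1}/\Gamma(l\varrho)$.
\qed

\begin{lem}\label{L2} Let $|g|\le1$. For $t>0$ the function $P_tg$ is $C^1$ on
$[0,\infty)$, it vanishes at $0$, and
$\|(P_tg)'\|_\infty\le C(t\wedge1)^{-r/2}$. For $t\le1$ and $0\le x\le1$, the
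function $v=P_tg-G_tg$ satisfies
\[
\|v'\|_\infty\le C_t\ep,\qquad |v'(x)-v'(0)|\le C_t\,\ep\bar J\,x^{2-r},
\]
and we have $\|(P_tg-\tilde P_tg)'\|_\infty\le C_td$.
\end{lem}

\pf By the semigroup property we may assume $t\le1$. If $\|g_1\|_\om\le1$, then
(\ref{heat}) gives
\[
\|(G_sg_1)'\|_\infty\le Cs^{-r/2},\qquad
|(G_sg_1)'(x)-(G_sg_1)'(0)|\le C\big(s^{-r/2}\wedge xs^{-(r+1)/2}\big).
\]
As $1<r<2$, the integral of the last bound over $s\in(0,\infty)$ is $Cx^{2-r}$.
All claims follow by differentiating (\ref{duh}) and cutting the integral at
$t/2$. \qed

\medskip
The bounds in Lemma \ref{L2} are uniform in $g$. So $x^{-1}P^\pm_t(x,\cdot)$
converges in total variation, as $x\to0$, to a finite measure $Q_t^\pm$. We have
$Q_{t+s}^\pm=Q_t^\pm P_s^\pm$, which shows that $Q^\pm_t$ has a bounded density
$q_t^\pm$. By duality and Lemma \ref{L2}, this density may be chosen continuous,
and
\begin{equation}\label{entr}
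(P_t^\pm g)'(0)=\langle q_t^\pm,g\rangle,\qquad q_{t+s}^\pm=P_s^\mp q_t^\pm .
\end{equation}

\subsection{The identity for $c$.}

\begin{lem}\label{L3} We have $c\,\langle q_1^+,q_1^-\rangle=p_2(0)$.
\end{lem}

\pf Let $T$ be an independent exponential time with parameter $\la$, and let
$S^\pm=\sup_{t\le T}(\pm Y_t)$. The Wiener--Hopf factorization
\cite[Chapter VI]{Be} states that $Y_T+S^-$ is independent of $S^-$ and has the
law of $S^+$, and that for $\theta>0$
\begin{equation}\label{WH}
\E e^{-\theta S^\pm}=\exp\Big(-\int_0^\infty\frac{e^{-\la t}}t\,
\E\big(1-e^{-\theta|Y_t|};\ \pm Y_t>0\big)\,dt\Big).
\end{equation}
Since $\PP(S^\mp<x)=\la\int_0^\infty e^{-\la t}P_t^\pm1(x)dt$, Lemma \ref{L2}
shows that $S^\pm$ has a density $u^\pm$ which is bounded and continuous on
$[0,\infty)$.

Multiply the two formulas (\ref{WH}), and write $e^{-\theta|y|}$ as the
characteristic function of a Cauchy law. Frullani's integral then gives
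\[
\theta^2\,\E e^{-\theta S^+}\,\E e^{-\theta S^-}
=\exp\Big(-\int_\R\log\frac{|\la+\psi(\theta y)|}{\la\theta^2}\
\frac{dy}{\pi(1+y^2)}\Big).
\]
Let $\theta\to\infty$. The ratio $|\la+\psi(\theta y)|/\theta^2$ tends to
$cy^2/2$, and it stays between $cy^2/2$ and a multiple of $1+y^2$. Since
$\int\log|y|\,(1+y^2)^{-1}dy=0$, we obtain
\begin{equation}\label{uu}
u^+(0)u^-(0)=2\la/c .
\end{equation}

For $g$ bounded and continuous, the factorization also gives
\[
\la\int_0^\infty e^{-\la t}P_t^\pm g(x)\,dt
=\int_0^xu^\mp(y)\int_0^\infty g(x-y+z)\,u^\pm(z)\,dz\,dy .
\]
Divide by $x$ and let $x\to0$, using Lemma \ref{L2} for domination. We get
$\la\int_0^\infty e^{-\la t}q_t^\pm dt=u^\mp(0)u^\pm$ a.e. By (\ref{entr}) and
duality, $\langle q_s^+,q_t^-\rangle$ is a right--continuous function
$\rho(s+t)$ of $s+t$. Moreover $\langle u^+,u^-\rangle$ is the value at $0$ of the
continuous density of $Y_T$. Hence, by (\ref{uu}),
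\[
\la^2\int_0^\infty e^{-\la t}\,t\rho(t)\,dt=u^+(0)u^-(0)\langle u^+,u^-\rangle
=\frac{2\la^2}c\int_0^\infty e^{-\la t}p_t(0)\,dt .
\]
So $t\rho(t)=2p_t(0)/c$ for all $t>0$, and we take $t=2$. \qed

\subsection{The mean of $V_i(\be)$ for a L\'evy process.}

Let $m(\vt,\be)$ be the expectation of (\ref{V}) when the bar is that of $Y^\vt$
on $[0,1]$. It is defined for all $\xi\ge0$, and we view it also as an element of
$\HH$. We put $m_c(\xi)=e^{-c\xi^2/2}(1,\xi,\xi)$.

\begin{lem}\label{L4} (a) For $\be\in(0,1]$,
\[
|m(\vt,\be)(\xi)|\le C\Big(e^{-\xi^2/4A}+\frac\ep{1+\xi^2}\Big),\qquad
\|m(\vt,\be)-m(\tilde\vt,\be)\|\le Cd .
\]

(b) $\|m(\vt,h')-m(\vt,h)\|=o(N^{-1/4})$.

(c) $m(\vt,h)-m_c$ tends to $0$ in $\LL^1(0,\infty)$ and in $\LL^2(0,\infty)$,
uniformly in $\vt$. The ball in $\HH$ with center $m(\vt,h)$ and radius $1/C$ is
contained in $\cK$.

(d) $|\Psi(m(\vt,h))-c|\le(C\bar J+o(1))\,N^{-1/2}$.
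\end{lem}

\pf (a) We have $m^0=e^{-\psi}$ and $\re\psi(\xi)\ge\xi^2/2A$. The inequality
$|e^{{\rm i}\xi y}-1|\le2|\xi y|^{r-1}$ gives
\[
|\psi(\xi)-c\xi^2/2|\le C\ep\xi^r,\qquad
|\psi(\xi)-\tilde\psi(\xi)|\le Cd(\xi^2+\xi^r).
\]
This proves the claims about $m^0$ in (a) and (c).

Write $g^\sharp(\xi)=\int_0^\infty g(x)\sin(\xi x)dx$. By duality,
\[
m^\pm(\xi)=\langle K_\be,P_1^\pm\sin(\xi\,\cdot)\rangle
=(P_1^\mp K_\be)^\sharp(\xi).
\]
We treat $m^-$. Let $g=P_{1/2}K_\be$. Since $\int x|K_\be(x)|dx\le C$, duality
and Lemma \ref{L2} give $\|g\|_1\le C$ and $\|g-\tilde g\|_1\le Cd$. By
(\ref{duh}),
\[
m^-(\xi)=e^{-c\xi^2/4}g^\sharp(\xi)
+\int_0^{1/2}e^{-c\xi^2(1/2-s)/2}\,(\Pi_sg)^\sharp(\xi)\,ds .
\]
Both claims now follow from the $\LL^1$ bounds of Lemma \ref{L1}, together with
\[
|e^{-cx}-e^{-\tilde cx}|\le Cd\,e^{-x/2A}\quad(x\ge0),\qquad
\int_0^{1/2}e^{-\xi^2(1/2-s)/4A}s^{-r/2}ds\le\frac C{1+\xi^2}.
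\]

(b) Let $|g|\le1$. Taylor's formula and the moment conditions on $K$ give
$\langle K_\be,G_{1/2}g\rangle=(G_{1/2}g)'(0)+O(\be^\kappa)$. Together with Lemma
\ref{L2}, this yields
\[
\big|\langle K_\be,P_{1/2}^\pm g\rangle-\langle q^\pm_{1/2},g\rangle\big|
\le C(\be^\kappa+\ep\bar J\be^{2-r}).
\]
So the right side bounds $\|P_{1/2}^\mp K_\be-q_{1/2}^\pm\|_1$. The operator
$P_{1/2}^\mp$ is bounded from $\LL^1$ into $\LL^2$. Hence $\|q_1^\pm\|_2\le C$ and
\begin{equation}\label{bias}
\|P_1^\mp K_\be-q_1^\pm\|_2\le C(\be^\kappa+\ep\bar J\be^{2-r}).
\end{equation}
We have $h'^{\,\kappa}\le h^{\kappa/2}=o(N^{-1/4})$ and
$\ep h'^{\,2-r}\le U^3N^{-1/2}\le N^{-3/10}$. So (b) follows from Parseval's
identity $\int_0^\infty g^\sharp g_1^\sharp\,d\xi=\frac\pi2\langle g,g_1\rangle$.

(c) We have $G_1\sin(\xi\,\cdot)=e^{-c\xi^2/2}\sin(\xi\,\cdot)$. So for $\be=h$,
Lemma \ref{L2} gives $m^\pm(\xi)=\xi e^{-c\xi^2/2}+O(h^\kappa+\ep)$, uniformly in
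$\xi$. The convergence follows from this and (a). The second claim follows
because, up to $o(1)$,
\[
\Psi_1(m_c)=\tfrac{\sqrt\pi}2\,c^{-1/2},\qquad
\Psi_2(m_c)=\tfrac{\sqrt\pi}2\,c^{-3/2},\qquad
\|m_c\|^2=\Psi_1(m_c)+\Psi_2(m_c).
\]

(d) Let $m=m(\vt,h)$. By (a), replacing $U$ with $\infty$ in $\Psi_1(m)$ and
$\Psi_2(m)$ changes them by $O(e^{-U^2/2A}+\ep^2U^{-3})$, which is $o(N^{-1/2})$.
By Fourier inversion and Parseval's identity, they then become $\pi p_2(0)$ and
$\pi\langle P_1^-K_h,P_1^+K_h\rangle$. We conclude with (\ref{bias}),
(\ref{rel}), Lemma \ref{L3} and the lower bound on $\Psi_2(m)$ given by (c). \qed

\subsection{Freezing the coefficients.}

We return to $X\in\cS(r,A)$. Fix $i$, and put $t_0=(i-1)/n$ and
$\mathcal G_t=\f_{t_0+t/n}$. In this subsection $Y$ is the $i$th rescaled path of
$X-X'$, and
\[
Y^\circ_t=\sqrt n\,\Big(\si_{t_0}(W_{t_0+t/n}-W_{t_0})
+\int_{t_0}^{t_0+t/n}\!\!\int_E\de(t_0,z)(\mu-\nu)(ds,dz)\Big).
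\]
Conditionally on $\f_{t_0}$, this process has the law of $Y^{\vt_{t_0}}$. We
write $Z_i^\circ$, $L_i^{\circ\pm}$ and $V_i^\circ(\be)$ for the variables
(\ref{bar}) and (\ref{V}) computed from $Y^\circ$.

All these processes are quasi--left continuous. So the first entrance time
$\tau$ of $x+Y$ into $(-\infty,0]$ is a.s.\ the limit of the entrance times into
$(-\infty,\eta]$ as $\eta\downarrow0$, and $\{\tau>1\}$ is a.s.\ equal to
$\{\inf_{t\le1}(x+Y_t)>0\}$.

\begin{lem}\label{L5} Let $Y^*$ be one of $\pm Y$, $\pm Y^\circ$. Let $S\le1$ be
a $(\mathcal G_t)$--stopping time, let $x>0$ be $\mathcal G_S$--measurable, and
put $\tau=\inf\{t\ge S:x+Y^*_t-Y^*_S\le0\}$. Then
\[
\E\big((x+Y^*_1-Y^*_S)1_{\{\tau>1\}}\mid\mathcal G_S\big)\le Cx,\qquad
\E(\tau\wedge1-S\mid\mathcal G_S)\le Cx .
\]
\end{lem}

\pf Let $u(y)=y+\int_0^y\exp(-z^{2-r})dz$ for $y>0$. Then $y\le u(y)\le2y$ and
$u''(y)=-(2-r)y^{1-r}\exp(-y^{2-r})$. Distinguishing the cases $|z|<y/2$ and
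$|z|\ge y/2$ as for (\ref{nabla}), we get $\|\nabla_zu'\|_\om\le C|z|^{r-1}$.

The drift of $Y^*$ is at most $A/\sqrt n\le A\ep$ in absolute value. Its spot
variance is at least $1/A$, and its spot L\'evy measure satisfies (\ref{Fn}).
Hence, when $x+Y^*_t-Y^*_S=y>0$, the drift of $u(x+Y^*_t-Y^*_S)$ is at most
\[
\frac{u''(y)}{2A}+C\ep\,\om(y)\ \le\ u(y)-a_1,\qquad a_1=\frac{2-r}{4eA}.
\]
Indeed, for $n$ large the left side is below $-a_1$ when $y\le1$, and below
$1-a_1$ when $y>1$. It follows that
$e^{-t}u(x+Y_t^*-Y_S^*)+a_1\int_S^te^{-s}ds$, stopped when $x+Y^*-Y^*_S$ enters
$(-\infty,\eta]$, is a nonnegative supermartingale on $[S,1]$. Let $\eta\to0$ and
apply Fatou's lemma. \qed

\medskip
In particular $\PP(L_i^{\circ\pm}<\be\mid\f_{t_0})\le C\be$. As
$|V_i^{\circ\pm}(\xi)|\le C\be^{-1}1_{\{L_i^{\circ\pm}<\be\}}$, we obtain
\begin{equation}\label{var}
\E\big(\|V_i^\circ(\be)\|^2\mid\f_{t_0}\big)\le CU/\be .
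\end{equation}

\begin{lem}\label{L6} For $\be=h$ and for $\be=h'$,
\[
\frac1n\sum_{i=1}^n\E\|V_i(\be)-V_i^\circ(\be)\|=o(N^{-1/2}).
\]
\end{lem}

\pf 1) We always have $\|V_i(\be)\|\le C\sqrt U/h$, and the mean number of
intervals containing a jump of $X'$ is at most $A$. So removing $X'$ changes the
left side by $O(\sqrt U/N)=o(N^{-1/2})$, and we may assume $X'=0$.

Fix $i$ and $x\in(0,\be]$. Let $\tau$ and $\tau^\circ$ be the entrance times of
$x+Y$ and $x+Y^\circ$ into $(-\infty,0]$. Put
$S=\tau\wedge\tau^\circ\wedge1$, $D=Y-Y^\circ$ and
\[
\Gamma(x)=\big|(x+Y_1)1_{\{\tau>1\}}-(x+Y_1^\circ)1_{\{\tau^\circ>1\}}\big| .
\]
If both processes are alive at time $1$, then $\Gamma(x)=|D_S|$. If both are
killed at time $S$, then $\Gamma(x)=0$. If only one is killed at time $S$, the
other is then at a height at most $|D_S|$, and Lemma \ref{L5} applies to it.
Therefore
\begin{equation}\label{GD}
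\E\,\Gamma(x)\le C\,\E|D_S| .
\end{equation}
Lemma \ref{L5} also gives $\E S\le C\be$, and so
$t\,\PP(S>t/2)\le C(t\wedge\be)$.

2) Write $\vt(t)=\vt_{t_0+t/n}$ and $s_j=2^{-j}t$. The event $\{S>t\}$ is
contained in $\{S>s_{j+1}\}\in\mathcal G_{s_{j+1}}$. So assumption (i) and the
triangle inequality yield, for $t\le1$,
\begin{align*}
\big\|d(\vt(t),\vt(0))1_{\{S>t\}}\big\|_{\LL^2(\PP)}
&\le\sum_{j\ge0}\big\|d(\vt(s_j),\vt(s_{j+1}))1_{\{S>s_{j+1}\}}\big\|_{\LL^2(\PP)}\\
&\le\frac C{\sqrt n}\sum_{j\ge0}(s_j\wedge\be)^{1/2}\ \le\ C\sqrt{\be/n}\,\log n .
\end{align*}
Here we used $\be\ge1/n$. Let $D'$ be the martingale part of $D$. Since $J\le1$,
its predictable bracket has a density bounded by $d(\vt(t),\vt(0))^2$. Thus
$\E(D'_{S\wedge t})^2\le Ct\be(\log n)^2/n$. Splitting according to the events
$\{2^{-j-1}<S\le2^{-j}\}$, we get
\begin{align*}
\E|D'_S|&\le\sum_{j\ge0}\|D'_{S\wedge2^{-j}}\|_{\LL^2(\PP)}\,
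\PP(S>2^{-j-1})^{1/2}\\
&\le C\sqrt{\be/n}\,\log n\sum_{j\ge0}(2^{-j}\wedge\be)^{1/2}
\ \le\ C\be\,\frac{(\log n)^2}{\sqrt n}.
\end{align*}
The drift part of $D_S$ has mean absolute value at most
$A\,\E S/\sqrt n\le C\be/\sqrt n$. By (\ref{GD}) we conclude that
$\E\,\Gamma(x)\le C\be(\log n)^2/\sqrt n$.

3) The sine is Lipschitz and vanishes at $0$, so
$|V_i^+(\xi)-V_i^{\circ+}(\xi)|\le\xi\int|K_\be(x)|\Gamma(x)dx$. Moreover
$\int|K_\be|\le C/\be$. The same argument applies to $V_i^-$. Finally
$|V_i^0(\xi)-V_i^{\circ0}(\xi)|\le\xi|D_1|$ and $\E|D_1|\le C/\sqrt n$. Hence
\[
\E\|V_i(\be)-V_i^\circ(\be)\|\le CU^{3/2}\frac{(\log n)^2}{\sqrt n}
\le Ch^{1/4}(\log n)^2N^{-1/2},
\]
which is $o(N^{-1/2})$. \qed

\section{Proofs of the theorems about $\widehat I_n(f)$}

\subsection{Proof of Theorem \ref{T1}.}

Put $m_i(\be)=m(\vt_{(i-1)/n},\be)=\E(V_i^\circ(\be)\mid\f_{(i-1)/n})$. When the
bandwidth is not mentioned, it is $h$. Define the martingale differences
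\[
\zeta_i=\frac{\sqrt N}n\,\Phi'(m_i)(V_i^\circ-m_i).
\]
We are going to prove that
\begin{equation}\label{exp}
\E\Big|\sqrt N\big(\widehat I_n(f)-I(f)\big)-\sum_{i=1}^n\zeta_i\Big|
\le C\bar J+o(1).
\end{equation}

\step1 Let $\rho_i=1\wedge\|\widehat m_i-m_i\|$. We claim that
\begin{equation}\label{pilot}
\frac1n\sum_{i=1}^n\E\rho_i^2=o(N^{-1/2}).
\end{equation}
Both $k/n$ and $1/(kh')$ are $O(N^{-1/2}U^{-3/2})$. In particular the indices
$i\le k$ can be neglected. For $i>k$, define $\widehat m_i^\circ$ like
$\widehat m_i$, from the $V_l^\circ(h')$. Then
\[
\rho_i^2\le2\|\widehat m_i-\widehat m_i^\circ\|+2\|\widehat m_i^\circ-m_i\|^2 .
\]
Lemma \ref{L6} takes care of the first term. Next, $\widehat m_i^\circ-m_i$ equals
\[
\frac1k\sum_{l=i-k}^{i-1}\big(V_l^\circ(h')-m_l(h')\big)
+\frac1k\sum_{l=i-k}^{i-1}\big(m_l(h')-m_i(h')\big)+\big(m_i(h')-m_i(h)\big).
\]
By (\ref{var}), Lemma \ref{L4}--(a,b) and assumption (i), these three terms have
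second moments $O(U/(kh'))$, $O(k/n)$ and $o(N^{-1/2})$. This proves
(\ref{pilot}).

\step2 Let $\Phi_i=\Phi(\widehat m_i)$ and $\Phi'_i=\Phi'(\widehat m_i)$ when
$\widehat m_i\in\cK$, and let both be $0$ otherwise. They are
$\f_{(i-1)/n}$--measurable. On $\cK$ the function $\Phi$ and its first two
differentials are bounded, uniformly in $n$. Hence
\[
|\Phi_i+\Phi_i'(m_i-\widehat m_i)-\Phi(m_i)|\le C\rho_i^2,\qquad
\|\Phi_i'-\Phi'(m_i)\|\le C\rho_i .
\]
Indeed, this is Taylor's formula when $\widehat m_i$ lies in the ball of Lemma
\ref{L4}--(c). Otherwise $\rho_i\ge1/C$ and the left sides are bounded. So the
contribution of the index $i$ to the sum in (\ref{est}) is
\[
\Phi(m_i)+\Phi'(m_i)(V_i^\circ-m_i)+\big(\Phi_i'-\Phi'(m_i)\big)(V_i^\circ-m_i)
+\Phi_i'(V_i-V_i^\circ)+O(\rho_i^2).
\]

We average these five terms over $i$. The last two averages are $o(N^{-1/2})$ in
$\LL^1$, by Lemma \ref{L6} and (\ref{pilot}). The third terms are martingale
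differences. By (\ref{var}) their average has a second moment at most
\[
\frac{CU}{n^2h}\sum_i\E\rho_i^2=o(UN^{-3/2})=o(1/N).
\]
The second average is $N^{-1/2}\sum\zeta_i$. By Lemma \ref{L4}--(d), the first
differs from $\frac1n\sum f(c_{(i-1)/n})$ by at most $(C\bar J+o(1))N^{-1/2}$.
This Riemann sum is within $C/\sqrt n$ of $I(f)$ in $\LL^1$, by assumption (i).
So (\ref{exp}) holds.

\step3 Let $\Omega_i=\{L_i^{\circ+}\wedge L_i^{\circ-}<h\}$. We have
$\int_0^U|m_i(\xi)|d\xi\le C$ by Lemma \ref{L4}--(a), and $\sqrt N/n=h/\sqrt N$.
So (\ref{dPhi}) and Lemma \ref{L5} give
\begin{equation}\label{zeta}
|\zeta_i|\le CN^{-1/2}(1_{\Omega_i}+h),\qquad
\PP(\Omega_i\mid\f_{(i-1)/n})\le Ch .
\end{equation}
Thus $\sum\E\zeta_i^2\le C$. Since $\sqrt N=n^\al$, the theorem follows from
(\ref{exp}). \qed

\subsection{Proof of Theorem \ref{T3}.}

\step1 It is enough to prove that $\sum\zeta_i$ converges stably to the stated
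limit. To see this, let $\eta>0$. Move the jumps with $J(z)>\eta$ into $X'$, and
their compensator into the drift. We get another representation (\ref{X}) of the
same process. It satisfies (i), with $\bar J$ replaced by
$\bar J_\eta=\int_{\{J\le\eta\}}J^rd\Lambda$. It satisfies (ii) with some
constant $A_\eta$ in place of $A$.

Assumption (ii) was used only in Lemmas \ref{L5} and \ref{L6}, where a larger
constant affects only the $o$ terms and the meaning of ``$n$ large''. So
(\ref{exp}) holds for the new representation, with the bound $C\bar J_\eta+o(1)$
and $C$ independent of $\eta$. The estimator and the claimed limit do not depend
on $\eta$, and $\bar J_\eta\to0$ as $\eta\to0$. This proves the reduction.

We use the criterion of \cite[Theorem IX.7.28]{JS}. The $\zeta_i$ are martingale
differences bounded by $CN^{-1/2}\to0$. So it suffices to prove, for all $t\le1$
and all square--integrable martingales $M$, that
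\begin{gather}
\sum_{i\le nt}\E(\zeta_i^2\mid\f_{(i-1)/n})\ \stackrel{\PP}{\longrightarrow}\
\frac{64}{9\sqrt{2\pi}}\,\|\bar K\|_2^2\int_0^tf'(c_s)^2c_s^{5/2}ds,\label{c1}\\
\sum_{i\le n}\E\big|\E\big(\zeta_i(M_{i/n}-M_{(i-1)/n})\mid\f_{(i-1)/n}\big)\big|
\ \to\ 0,\label{c2}
\end{gather}
where $\|\bar K\|_2^2=\int_0^1\bar K(x)^2dx$.

\step2 Write $c=c_{(i-1)/n}$, and let $q(z)=\sqrt{2/\pi}\,c^{-3/2}ze^{-z^2/2c}$
for $z\in\R$. Then $(G_1g)'(0)=\langle q,g\rangle$ and
$\int_0^\infty\xi e^{-c\xi^2/2}\sin(\xi z)d\xi=\frac\pi2q(z)$. Moreover
\[
\langle q,q\rangle=\frac1{2\sqrt\pi\,c^{3/2}},\qquad
\langle q,q^2\rangle=\frac{16}{9(2\pi)^{3/2}c^{5/2}} .
\]
From (\ref{dPhi}) and Lemma \ref{L4}--(c) we deduce
\[
\sqrt N\,\zeta_i=-\frac{cf'(c)}{\langle q,q\rangle}
\sum_\pm\bar K(L_i^{\circ\pm}/h)\,q(\pm Z_i^\circ)+o(1)1_{\Omega_i}+O(h).
\]
If both terms of the sum are non--zero, then $|Z_i^\circ|\le h$. So their product
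is $O(h^2)$. Next, $\bar K(x)^2=\int_0^12\bar K(y)K(y)1_{\{x<y\}}dy$. By Lemma
\ref{L2}, uniformly in $y\in(0,1)$,
\[
\frac1h\,\E\big(q(Z_i^\circ)^2;\,L_i^{\circ\pm}<hy\mid\f_{(i-1)/n}\big)
=\frac1h\,P_1^\pm(q^2)(hy)+o(1)=y\,\langle q,q^2\rangle+o(1).
\]
Since $\int_0^12y\bar K(y)K(y)dy=\|\bar K\|_2^2$, we obtain
\begin{align*}
n\,\E(\zeta_i^2\mid\f_{(i-1)/n})
&=2c^2f'(c)^2\,\|\bar K\|_2^2\,\frac{\langle q,q^2\rangle}{\langle q,q\rangle^2}+o(1)\\
&=\frac{64}{9\sqrt{2\pi}}\,\|\bar K\|_2^2\,f'(c)^2c^{5/2}+o(1),
\end{align*}
and (\ref{c1}) follows.

\step3 The sum in (\ref{c2}) is at most $C\|M_1-M_0\|_{\LL^2(\PP)}$. So it is
enough to consider the following three kinds of martingales, which span a dense
subspace.

If $M$ has integrable variation, the sum is $O(N^{-1/2})$ by (\ref{zeta}).

If $M=\int H\,dW$ with $H$ bounded, the increments of $M$ have $\LL^4$ norm
$O(n^{-1/2})$. By (\ref{zeta}), $\zeta_i$ has $\LL^{4/3}$ norm
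$O(N^{-1/2}h^{3/4})$. So the sum is $O(h^{1/4})$.

Finally let $M$ be continuous and orthogonal to $W$. The variable $\zeta_i$ is
bounded and conditionally centered. It is measurable with respect to
$\f_{(i-1)/n}$ and the increments of $W$ and $\mu$ over the $i$th interval. By the
martingale representation theorem \cite[Theorem III.4.34]{JS}, it is a sum of
stochastic integrals over this interval with respect to $W$ and $\mu-\nu$. These
are orthogonal to $M$, so the sum vanishes. \qed

\section{Proof of Theorem \ref{T2}}

We compare a Brownian motion with a process in which a fraction $a$ of the
variance is carried by negative jumps of size about $h$. The two densities of a
bar differ by $O(a)$ in a layer of width $h$ along the boundary of their support,
and by much less elsewhere.

\step1 Put $a=N^{-1/2}$, so that $a^2h=1/n$. Let $Y^0$ be a standard Brownian
motion. Let $Y^1$ be the centered L\'evy process with Gaussian variance $1-a$,
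whose jumps occur at rate $a/(2h^2)$ and are negative and exponential with mean
$-h$. Then $\E e^{\theta Y^j_t}=e^{t\chi^j(\theta)}$ for $\theta>-1/h$, with
\begin{equation}\label{chi}
\chi^0(\theta)=\frac{\theta^2}2,\qquad
\chi^1(\theta)=\frac{\theta^2}2\Big(1-a\,\frac{h\theta}{1+h\theta}\Big).
\end{equation}
Choose $c_0\in(1/A,A)$ with $f'(c_0)\ne0$, and put
$X^j_t=\sqrt{c_0/n}\;Y^j_{nt}$. The L\'evy measure $F$ of $X^1$ satisfies
\[
\int|x|^rF(dx)=c_0^{r/2}\,\frac{\Gamma(r+1)}2\,\frac a{\ep h^{2-r}}\le A .
\]
Its drift satisfies $|b|\le\int_{\{|x|>1\}}|x|F(dx)\le A$. So $X^0$ and $X^1$
belong to $\cL(r,A)$. The two values of $I(f)$ differ by at least
$2a_0n^{-\al}$, for some $a_0>0$.

Let $\PP^j$ be the law of the bar of $Y^j$ on $[0,1]$. It is enough to prove
\begin{equation}\label{hell}
\int\big(\sqrt{d\PP^1}-\sqrt{d\PP^0}\,\big)^2\le C/n .
\end{equation}
Indeed, the bars are i.i.d., so the Hellinger affinity of the two samples is then
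bounded away from $0$. The sum of the two error probabilities of any test is at
least half the square of this affinity. Applying this to the test which selects
the value of $I(f)$ closest to $T_n$ gives the theorem.

We describe the bar of $Y=Y^j$ on $[0,t]$ by the coordinates
\[
l=-\inf_{s\le t}Y_s,\qquad v=\sup_{s\le t}Y_s-Y_t,\qquad
R=\sup_{s\le t}Y_s-\inf_{s\le t}Y_s .
\]
Because of the Gaussian part, $0<l,v<R$ a.s. Let
\[
\cD=\{(l,v,R):\ 0<l,v<R,\ \ 1/\log n<R<\log n\}.
\]
Then $\PP^j(\cD^c)\le C/n^2$. For the event $\{R\ge\log n\}$, apply Doob's
inequality to $e^{\pm4Y}$. For $\{R\le1/\log n\}$, cut $[0,1]$ into
$[(\log n)^2]$ equal intervals; each increment is smaller than $1/\log n$ in
absolute value with probability at most $\PP(|Y^0_1|\le\sqrt2)<1$.

We will see that $\PP^j$ has a density $p^j$ on $\cD$. So (\ref{hell}) will follow
from
\begin{equation}\label{chi2}
\int_\cD\frac{(p^1-p^0)^2}{p^0}\le Ca^2h .
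\end{equation}
Below, $(l,v,R)\in\cD$, and
\[
Q=lv+(R-l)(R-v),\qquad \ell=(R+l+v)\wedge(3R-l-v)\in[R,2R].
\]

\step2 We recall a formula for processes without positive jumps
\cite[Theorem 8.7]{Ky}, dropping the index $j$. For $\la>0$, the scale function
$w$ is null on $(-\infty,0)$, continuous on $[0,\infty)$, and has Laplace
transform $1/(\chi(\theta)-\la)$. For $l,u>0$ and $-l<z<u$,
\[
\int_0^\infty e^{-\la t}\,\PP\Big(\inf_{s\le t}Y_s\ge-l,\ \sup_{s\le t}Y_s\le u,\
Y_t\in dz\Big)dt=\Big(\frac{w(l)w(u-z)}{w(l+u)}-w(-z)\Big)dz .
\]
In our case $w(x)$ is, for $x\ge0$, the sum of the residues of
$\theta\mapsto e^{\theta x}/(\chi(\theta)-\la)$. It is smooth in $x$ and entire in
$\la$, and $w(0)=0$. The right side above vanishes when $l=(-z)\vee0$ or
$u=z\vee0$. So we may differentiate in $l$ and $u$. We find that the Laplace
transform in $t$ of the law of $(l,v,R)$ has the density
\begin{equation}\label{F}
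H=\frac{T(l)\,T(v)+D\,w(l)w(v)}{w(R)^3},
\end{equation}
where
\[
T(x)=w'(x)w(R)-w(x)w'(R),\qquad D=w'(R)^2-w(R)w''(R).
\]
We write $\la=\ga^2/2$ with $\ga_0:=\re\ga\ge0$. For the Brownian motion,
\begin{equation}\label{BM}
w^0(x)=\frac{2\sinh\ga x}\ga,\qquad T^0(x)=\frac{4\sinh\ga(R-x)}\ga,\qquad D^0=4 .
\end{equation}

\step3 Here we show that
\begin{equation}\label{low}
p^0(l,v,R)\ \ge\ \frac QC\times\begin{cases}
R^{-4}e^{-\ell^2/2}&\text{if }R\ge3,\\
R^{-5}e^{-\pi^2/2R^2}&\text{if }R<3.\end{cases}
\end{equation}
By (\ref{F}) and (\ref{BM}) we have $p^0=g(l,v)+g(R-l,R-v)$, where $g(x,y)$ is the
value at $t=1$ of the continuous function whose Laplace transform is
\begin{equation}\label{g}
\frac{2\ga\,\sinh\ga x\,\sinh\ga y}{\sinh^3\ga R}
=\frac{2xy}{R^3}\cdot\frac{\ga R}{\sinh\ga R}\cdot
\frac{R\sinh\ga x}{x\sinh\ga R}\cdot\frac{R\sinh\ga y}{y\sinh\ga R}.
\end{equation}

Let $R\ge3$. Expand $1/\sinh^3\ga R$ in powers of $e^{-\ga R}$, and recall that
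$\ga^3e^{-\ga z}$ is the Laplace transform of $t\mapsto\phi_t^{(4)}(z)$ for $z>0$.
This gives
\[
g(x,y)=4\sum_{j\ge0}\binom{j+2}2\int_{-x}^x\int_{-y}^y
\phi_1^{(4)}\big((2j+3)R-s-s'\big)\,ds'\,ds .
\]
All the arguments are at least $3$, and $\phi_1^{(4)}\ge\phi_1$ on $[3,\infty)$.
Keeping only $j=0$, $s\ge x-x/R^2$ and $s'\ge y-y/R^2$, we get
\[
g(x,y)\ge C^{-1}xy\,R^{-4}e^{-(3R-x-y)^2/2}.
\]
Now $lv-(R-l)(R-v)=R(l+v-R)$. So if $l+v\ge R$ we have $lv\ge Q/2$ and
$\ell=3R-l-v$, and we use the term $g(l,v)$. Otherwise we use $g(R-l,R-v)$.

Let $R<3$. The last three factors in (\ref{g}) are the Laplace transforms of the
hitting times of $R$ by a three--dimensional Bessel process started at $0$, $x$
and $y$. The first time has the law of $R^2\tau$, where
$\tau=\sum_{j\ge1}2e_j/(\pi j)^2$ and the $e_j$ are independent standard
exponential variables. Conditioning on $e_2,e_3,\ldots$ shows that the density of
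$\tau$ is at least $e^{-\pi^2t/2}/C$ for $t\ge1/18$. The other two times are
stochastically smaller than $9\tau$. Taken independent, they have a sum less than
$1/2$ with probability at least $1/C$. Therefore
$g(x,y)\ge C^{-1}xy\,R^{-5}e^{-\pi^2/2R^2}$, and (\ref{low}) is proved.

\step4 We now bound $H^j$ on the set
\[
\Sigma=\{\la:\ |\ga|\ge(\log n)^2,\ |\im\ga|\le2\ga_0\}.
\]
By (\ref{chi}) we have $|2\chi(\theta)-\theta^2|\le2a|\theta|^2$ when
$\re\theta\ge0$, and also when $|\theta|\ge2/h$. Hence, for $\la\in\Sigma$,
\[
|\chi(\theta)-\la|\ge(|\theta|^2+|\ga|^2)/C
\]
on the set $\{\re\theta\ge0,\ |\theta-\ga|\ge|\ga|/4\}$ and on the set
$\{|\theta|\ge2|\ga|+2/h\}$. By Rouch\'e's theorem, $\chi-\la$ has exactly one
zero $\theta_1$ in the right half--plane, and $|\theta_1-\ga|<|\ga|/4$. In
particular $\re\theta_1\ge|\ga|/6$. Also $\chi'(\theta_1)=\theta_1(1+O(a))$.

Write $w(x)=e^{\theta_1x}/\chi'(\theta_1)+w_*(x)$. The remainder $w_*$ is a
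contour integral along the boundary of the left half--disc of radius
$2|\ga|+2/h$. This gives
\[
|w_*|\le C/|\ga|,\qquad |w_*'|+|w_*''|\le C(|\ga|+1/h)^2 .
\]
Since $|\ga|R\ge\log n$, we have $|w(R)|\ge|e^{\theta_1R}|/(C|\ga|)$. In $T(x)$
and in $D$ the products of two leading terms cancel. So $T(x)$, $D$ and $w(x)$
are all bounded by $(n|\ga|)^C|e^{\theta_1R}|$ when $0\le x\le R$. Therefore
$H^j$ is holomorphic on $\Sigma$, and
\begin{equation}\label{crude}
|H^j|\le(n|\ga|)^C\qquad\text{on }\Sigma .
\end{equation}

\step5 Define the closed region
\[
\cO_R=\begin{cases}
\{\la:\ \ga_0\ge R+|\im\ga|/2\}&\text{if }R\ge3,\\
\{\la:\ \re\la\ge-3/R^2-|\im\la|/2\}&\text{if }R<3.\end{cases}
\]
Its part where $|\ga|\ge(\log n)^2$ is contained in $\Sigma$. Let $\cO_R'$ be the
part where $|\ga|\le(\log n)^2$. In this step $\la$ lies on the boundary of
$\cO_R'$. Then
\begin{equation}\label{sinh}
2/3\le|\ga|\le(\log n)^2,\qquad |\sinh\ga R|\ge e^{\ga_0R}/C .
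\end{equation}
This is clear when $R\ge3$. When $R<3$ we have $|\ga|R\ge2$, and we argue by
compactness: in the variable $R^2\la$ the region $\cO_R$ is fixed, it avoids the
points $-j^2\pi^2/2$ for $j\ge1$, and $\ga_0R\to\infty$ at infinity in it.

Let $\eta$ denote any quantity of the form $ah(\log n)^C$. Thus $\eta=o(a)$ and
$\eta^2=o(a^2h)$. The equation $\chi^1(\theta)=\la$ reads
\[
(1+h\theta)(\theta^2-\ga^2)=ah\theta^3 .
\]
On $\{|\theta|\le2(\log n)^2\}$ the function $\chi^1-\chi^0$ and its derivative
are $O(\eta)$. Moreover the three roots add up to $-1/((1-a)h)$. Hence they are
simple, and $w^1(x)=\sum_{j=1}^3b_je^{\theta_jx}$ with
\[
\theta_{1,2}=\pm\ga+O(\eta),\qquad b_{1,2}=\pm\frac1\ga+O(\eta),\qquad
\theta_3=-\frac1{(1-a)h}+O(\eta).
\]
The relations $w^1(0)=0$ and $(w^1)'(0)=2/(1-a)$ then give
\[
b_3=O(\eta),\qquad b_3\theta_3=O(a).
\]
It is important that the last bound contains no logarithm. We have
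\[
T^1(x)=\sum_{i\ne j}b_ib_j(\theta_i-\theta_j)e^{\theta_ix+\theta_jR},\qquad
D^1=-\sum_{i<j}b_ib_j(\theta_i-\theta_j)^2e^{(\theta_i+\theta_j)R}.
\]
The terms containing $e^{\theta_3R}$ are smaller than any power of $1/n$, because
$R/h\ge1/(h\log n)$ while $\ga_0R\le(\log n)^3$. Comparing with (\ref{BM}), and
using $\ga_0\le1/(2h)$, we get for $0\le x\le R$:
\begin{gather*}
|w^1(x)-w^0(x)|\le\eta\,e^{\ga_0x},\qquad |D^1-D^0|\le\eta,\\
|T^1(x)-T^0(x)|\le\big(\eta+Ca\,e^{-x/2h}\big)e^{\ga_0(R-x)} .
\end{gather*}
By (\ref{sinh}) it follows that $w^1(R)=w^0(R)(1+O(\eta))$. The function
$\la\mapsto w^0(R)$ has no zero in $\cO_R'$, so by Rouch\'e's theorem neither has
$w^1(R)$. Hence $H^0$ and $H^1$ are holomorphic on the whole of $\cO_R$.

We also have $|w^0(x)|\le2xe^{\ga_0x}$ and $|T^0(x)|\le4(R-x)e^{\ga_0(R-x)}$.
Substituting all this in (\ref{F}), we obtain
\begin{equation}\label{diff}
|H^1-H^0|\le C|\ga|^3e^{-\ga_0\ell}\,\Delta,\qquad
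\Delta=\eta+a\,e^{-l/2h}(R-v)+a\,e^{-v/2h}(R-l).
\end{equation}
Here the product $a^2e^{-(l+v)/2h}$ has been absorbed into $\Delta$. Indeed
$a\le R-v$ if $v\le R/2$, and $e^{-v/2h}\le\eta$ otherwise.

\step6 The expectation of a continuous function of the bar on $[0,t]$, with
compact support in $\cD$, is bounded and continuous in $t$. By (\ref{crude}) its
Laplace transform extends to $\Sigma$ with polynomial growth, and $\Sigma$ is a
truncated sector of opening larger than $\pi$. So the inversion formula applies
along $\partial\Sigma$. By Fubini's theorem $\PP^j$ has a density on $\cD$, and by
Cauchy's theorem this density is
\[
p^j(l,v,R)=\frac1{2\pi{\rm i}}\int_{\partial\cO_R}e^\la H^j\,d\la .
\]
On the part of $\partial\cO_R$ where $|\ga|\ge(\log n)^2$ we have
$\re\la\le-|\ga|^2/C$. By (\ref{crude}) this part contributes
$O(e^{-(\log n)^4/C})$, which is negligible compared with the bounds below. On
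the rest of the contour we use (\ref{diff}).

If $R\ge3$, the contour is $\ga=R+|y|/2+{\rm i}y$, $y\in\R$. Since $\ell\ge R$, we
have $\re\la-\ga_0\ell\le R^2/2-R\ell-3y^2/8$ on it. If $R<3$, the contour is
$\la=R^{-2}(-3-|y|/2+{\rm i}y)$. Integrating in $y$, we find
\[
|p^1-p^0|\le C\Delta\times\begin{cases}
R^4e^{R^2/2-R\ell}&\text{if }R\ge3,\\
R^{-5}e^{-3/R^2}&\text{if }R<3.\end{cases}
\]
For $\ell\in[R,2R]$ we have $R^2-2R\ell+\ell^2/2\le-R^2/2$. Also $6-\pi^2/2>1$.
So (\ref{low}) yields
\[
\frac{(p^1-p^0)^2}{p^0}\le C\,\varpi(R)\,\frac{\Delta^2}Q,\qquad
\varpi(R)=\begin{cases}R^{12}e^{-R^2/2}&\text{if }R\ge3,\\
R^{-5}e^{-1/R^2}&\text{if }R<3.\end{cases}
\]

It remains to integrate. By scaling, $\int_0^R\!\int_0^RQ^{-1}dl\,dv$ does not
depend on $R$. It is finite, because $Q$ vanishes only at two corners of the
square, and only to the first order. Moreover $Q\ge R(R-v)/2$ when $l\le R/2$.
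Hence
\[
\int_0^R\!\!\int_0^R\frac{e^{-l/h}(R-v)^2}Q\,dl\,dv
\le2hR+CR^2e^{-R/2h}\le ChR,
\]
and the same holds with $l$ and $v$ exchanged. Therefore
\[
\int_\cD\frac{(p^1-p^0)^2}{p^0}
\le C(\eta^2+a^2h)\int_0^\infty(1+R)\,\varpi(R)\,dR\le Ca^2h .
\]
This is (\ref{chi2}), and the theorem is proved. \qed

\end{document}
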